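\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses*}{Standing hypotheses (SH)}

\title[Irrational flows with two stopping points]{Historic behaviour and physical measures for irrational flows with two stopping points: a short proof}
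\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Guih\'eneuf proved that an irrational flow of the two torus with two quadratic stopping points has historic behaviour for almost all parameters, extreme historic behaviour for generic parameters, and a physical measure for a dense set of parameters. We give a short, self-contained proof. An argument free of Diophantine approximation shows that extreme historic behaviour occurs for every irrational slope $\alpha$ and almost every position of the stopping points. We also show that some position yields a physical measure if and only if $\sum_n \big(\sum_{j\le n}\|j\alpha\|^{-1}\big)^{-1}$ converges.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an orbit travels back and forth between two equilibria and stays longer and longer near each, its time averages may never settle. The classical instance is the attracting heteroclinic cycle attributed to Bowen and analysed by Takens \cite{Takens}. Following Ruelle \cite{Ruelle}, one speaks of \emph{historic behaviour} when averages diverge on a set of positive Lebesgue measure. Interval maps with several neutral fixed points give further examples, see \cite{ATZ, CMT}.

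Andersson and Guih\'eneuf \cite{AG} studied this competition between two equilibria for linear flows of the torus that are slowed down to rest at two points. They showed that averages typically diverge, although they converge for a dense set of parameters. Kanigowski and Schindler \cite{KS} then proved that the strongest form of divergence holds for almost all parameters, as had been conjectured in \cite{AG}. Both papers rest on detailed estimates for Birkhoff sums of a non-integrable function over a rotation; such sums are also studied by Auer and Schindler \cite{AS}. Our purpose is to prove the main theorem of \cite{AG} while avoiding most of these estimates.

\subsection*{Setting and statement of results}

We write $\T=\R/\Z$, $\la$ for Lebesgue measure on $\T$, and $\|x\|$ for the distance from $x\in\T$ to $0$.

\begin{hypotheses*}
The flow $\phi^t$ on $\T^2$ is generated by $\varphi X_0$, where $X_0=(1,\alpha)$ and the \emph{angle} $\alpha$ is irrational. The function $\varphi\ge0$ is $C^2$ and has exactly two zeros $\p$ and $\q$. Its Hessians there are positive definite, with determinants $d_\p$ and $d_\q$.
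\end{hypotheses*}

(In \cite{AG}, $\varphi$ is assumed to be $C^3$.) Let $p\omega(\x)$ be the set of weak-$*$ limit points, as $t\to\infty$, of the measures $\mu_\x^t=\frac1t\int_0^t\delta_{\phi^s(\x)}\,ds$. The flow has
\begin{itemize}
\item a \emph{unique physical measure} $\mu$ if $p\omega(\x)=\{\mu\}$ for almost every $\x$;
\item \emph{historic behaviour} if $p\omega(\x)$ is not a single point for almost every $\x$;
\item \emph{extreme historic behaviour} if $p\omega(\x)$ is the set of all convex combinations of $\delta_\p$ and $\delta_\q$ for almost every $\x$.
\end{itemize}
Put
\[
\mu_\infty=\frac{\sqrt{d_\q}\,\delta_\p+\sqrt{d_\p}\,\delta_\q}{\sqrt{d_\p}+\sqrt{d_\q}}.
\]

\begin{theo}[Andersson--Guih\'eneuf]\label{ThMain}
The space $\R\times\T^2\times\T^2$ contains a set $\cF$ of full measure, a dense $G_\delta$ set $\cR$, and a dense set $\cD$ that is not $G_\delta$, such that every flow satisfying (SH) has
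\begin{itemize}
\item the unique physical measure $\mu_\infty$ when $(\alpha,\p,\q)\in\cD$;
\item historic behaviour when $(\alpha,\p,\q)\in\cF$;
\item extreme historic behaviour when $(\alpha,\p,\q)\in\cR$.
\end{itemize}
Moreover, $\cF$ can be taken of the form $\cA\times\T^2\times\T^2$. The triples of $\cD$ with $\p$ and $\q$ on the same orbit of $X_0$ are dense, and so are those with $\p$ and $\q$ on different orbits.
\end{theo}

We derive this from two more precise statements. There is a unique way to write
\[
\q=\p+rX_0+(0,\beta),\qquad r\in[0,1),\quad \beta\in\T,
\]
and we call $\beta$ the \emph{offset}. The stopping points lie on the same orbit of $X_0$ exactly when $\beta$ belongs to the subgroup $\Z\alpha$ of $\T$.

\begin{theo}\label{ThExtreme}
There is a $G_\delta$ set $W\subset\R\times\T$ such that $\{\beta:(\alpha,\beta)\in W\}$ has full measure for every irrational $\alpha$, and every flow satisfying (SH) with $(\alpha,\beta)\in W$ has extreme historic behaviour.
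\end{theo}

Let $\alpha=[a_0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, and set
\[
H_n=\sum_{j=1}^n\frac1{\|j\alpha\|}.
\]

\begin{theo}\label{ThSeries}
Fix an irrational $\alpha$ and consider flows satisfying (SH) with angle $\alpha$.
\begin{enumerate}[(i)]
\item If $\sum_n1/H_n=\infty$, all these flows have historic behaviour. This is the case if $\sum_{k\ge2}1/\log q_k=\infty$.
\item If $\sum_n1/H_n<\infty$, there is an uncountable subgroup $\Gamma_\alpha$ of $\T$, containing $\alpha$, such that the flows with offset in $\Gamma_\alpha$ have the unique physical measure $\mu_\infty$. This is the case if $\sum_{k\ge1}1/\log(1+a_k)<\infty$, or if $\sum_{k\ge2}(\log q_k)^{-1/2}<\infty$.
\end{enumerate}
\end{theo}

These continued fraction conditions cover those of \cite[Theorems 7.1, 8.1, 8.2 and 9.1]{AG}. Theorem~\ref{ThExtreme} extends \cite[Theorem 6.7]{AG} from Liouville angles to all irrational angles, and it contains \cite[Theorem 1.7]{KS}.

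\begin{proof}[Proof of Theorem~\ref{ThMain}]
For almost every $\alpha$ one has $\log q_k=O(k)$ \cite{Khinchin}. So the set $\cA$ of irrationals with $\sum1/\log q_k=\infty$ has full measure, and Theorem~\ref{ThSeries}(i) applies to $\cF=\cA\times\T^2\times\T^2$.

Let $\cR$ consist of the triples with $r\ne0$ and $(\alpha,\beta)\in W$. It is a $G_\delta$ set, because $\beta$ is continuous on the open set $\{r\neq0\}$. For fixed $\alpha$ and $\p$ the map $\q\mapsto(r,\beta)$ preserves measure, so $\cR$ has full measure and is therefore dense.

Let $\cD$ consist of the triples with $\alpha$ irrational, $\sum1/H_n<\infty$, $\p\ne\q$ and $\beta\in\Gamma_\alpha$. These angles are dense, since one can prescribe finitely many partial quotients and continue with $a_k=2^{k^2}$. For each of them, both $\Z\alpha$ and $\Gamma_\alpha\setminus\Z\alpha$ are dense in $\T$, the latter because it contains a coset of $\Z\alpha$. This gives the two density statements. Finally, $\cD$ is dense and disjoint from $\cR$, so it is not $G_\delta$ by Baire's theorem.
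\end{proof}

\begin{remark}
The comments that follow Theorem~\ref{ThMain} in the arXiv version of \cite{AG} also assert that the angles occurring in $\cD$ have full Hausdorff dimension. We do not prove this, and in fact it cannot hold. By Proposition~\ref{PropCriteria}(3), such angles satisfy \eqref{EqN} below, and the angles satisfying \eqref{EqN} form a set of dimension $1/2$ \cite[Theorems 1.1 and 1.3]{KS}.
\end{remark}

\subsection*{Strategy and relation to earlier proofs}

Put
\[
\psi(x)=\frac1{\|x\|},\qquad S_n(x)=\sum_{j=0}^{n-1}\psi(x+j\alpha),\qquad \Theta_n(x)=\frac{S_n(x)}{S_n(x-\beta)}.
\]
The averages of the flow are governed by $\Theta_n$, and by whether the last term of the sum is negligible, that is, whether
\begin{equation}\label{EqN}\tag{N}
S_{n+1}(x)\sim S_n(x)\quad\text{for almost every }x.
\end{equation}
This reduction comes from \cite{AG}, as do the reflection symmetry of $\Theta_n$ and the idea of building offsets from the numbers $q_k\alpha-p_k$ and splitting them into a head and a tail. We prove everything we use from there. The simplifications are the following.

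First, we do not construct times at which $\Theta_n$ is large. For a random offset, $x$ and $x-\beta$ are independent. If $\Theta_n$ were bounded, almost all points would thus share one growth rate for $S_n$. This is impossible for a non-integrable function, by a theorem of Aaronson \cite{Aar} of which we include a short proof. (For sums of independent variables, compare \cite{CR, Kesten}.)

Second, we read the sum $S_n(x)$ backwards from the point $x+n\alpha$. When this point is close to $0$, the triangle inequality compares the sum with $H_n$. A necessary and sufficient condition for \eqref{EqN} was first found in \cite[Theorem 1.1]{KS}, through a case analysis on the size of $q_{k+1}/(q_k\log q_k)$. Working with $H_n$ removes the cases.

Third, for stopping points on different orbits we truncate $\psi$ at the largest term of the sum and use only its total variation. The argument needs nothing but \eqref{EqN}, and it replaces the exceptional sets and renormalization towers of \cite[Section 9]{AG}.

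\subsection*{Outline of the paper}

Section~\ref{SecFlow} passes from the flow to the sums $S_n$, and Section~\ref{SecExtreme} proves Theorem~\ref{ThExtreme}. Section~\ref{SecRot} collects the facts about rotations that we need and treats the continued fraction conditions. Sections~\ref{SecDiv} and~\ref{SecConv} prove the two parts of Theorem~\ref{ThSeries}. Since $\cR$ already has full measure, Sections~\ref{SecDiv} and~\ref{SecDifferent} are needed in Theorem~\ref{ThMain} only for its last two sentences.

\section{From the flow to Birkhoff sums}\label{SecFlow}

We always discard the countably many $x$ for which $x$ or $x-\beta$ lies in $\Z\alpha$, so that all sums are finite. Since $\int\psi\,d\la=\infty$, equidistribution applied to the functions $\min(\psi,M)$ gives
\begin{equation}\label{EqSuper}
S_n(x)/n\longrightarrow\infty .
\end{equation}

\subsection{Time spent near the stopping points}

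Let $U_\p=\{\p+uX_0+(0,h):|u|,|h|<\eta\}$, and define $U_\q$ likewise. We fix $\eta>0$ so small that these boxes have disjoint closures and $r+2\eta<1$. The time needed to cross $U_\p$ at height $h$ is
\[
\tau_\p(h)=\int_{-\eta}^{\eta}\frac{du}{\varphi(\p+uX_0+(0,h))},\qquad 0<|h|<\eta .
\]
We extend $\tau_\p$ by zero to the rest of $\T$, and define $\tau_\q$ in the same way. Put $c_\p=2\pi/\sqrt{d_\p}$ and $c_\q=2\pi/\sqrt{d_\q}$.

\begin{lemma}\label{LemCross}
As $h\to0$, we have $|h|\tau_\p(h)\to c_\p$ and $|h|\tau_\q(h)\to c_\q$.
\end{lemma}

\begin{proof}
Write $g(u,h)=\varphi(\p+uX_0+(0,h))=au^2+2buh+ch^2+o(u^2+h^2)$. The change of coordinates has determinant $1$, so $ac-b^2=d_\p/4$. On the box, $g$ is bounded below by a positive multiple of $u^2+h^2$. The substitution $u=hv$ and dominated convergence give
\[
|h|\tau_\p(h)=\int_{|v|<\eta/|h|}\frac{h^2\,dv}{g(hv,h)}\longrightarrow\int_\R\frac{dv}{av^2+2bv+c}=\frac{\pi}{\sqrt{ac-b^2}}=c_\p .
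\]
The proof for $\q$ is the same.
\end{proof}

The set $p\omega(\x)$ is constant along orbits. By Fubini's theorem, it therefore suffices to study the points $\x=\p-\eta X_0+(0,x)$ for almost every $x\in\T$. The orbit of such a point follows the line $\gamma(s)=\x+sX_0$, and reaches $\gamma(s)$ at time
\[
t(s)=\int_0^s\frac{du}{\varphi(\gamma(u))}.
\]
Let $A(s)$ and $B(s)$ be the amounts of time it has spent by then in $U_\p$ and in $U_\q$. Both are continuous and non-decreasing in $s$.

For $s\in[j,j+1]$, the point $\gamma(s)$ lies in $U_\p$ if and only if $\|x+j\alpha\|<\eta$ and $j<s<j+2\eta$. It lies in $U_\q$ if and only if $\|x-\beta+j\alpha\|<\eta$ and $j+r<s<j+r+2\eta$. Hence $A(n)=\sum_{j<n}\tau_\p(x+j\alpha)$ and $B(n)=\sum_{j<n}\tau_\q(x-\beta+j\alpha)$. By Lemma~\ref{LemCross}, for each $\eps>0$ there is $C_\eps$ with $|\tau_\p-c_\p\psi|\le\eps\psi+C_\eps$, and similarly for $\q$. With \eqref{EqSuper} this yields
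\begin{equation}\label{EqAB}
A(n)\sim c_\p S_n(x),\qquad B(n)\sim c_\q S_n(x-\beta).
\end{equation}
In particular $t(s)/s\to\infty$. Outside any neighbourhood of $\{\p,\q\}$ the function $1/\varphi$ is bounded, so the time spent there is $O(s)=o(t(s))$. Consequently, in the weak-$*$ sense,
\begin{equation}\label{EqEmp}
\mu_\x^{t(s)}-\frac{A(s)\delta_\p+B(s)\delta_\q}{A(s)+B(s)}\longrightarrow0\qquad(s\to\infty).
\end{equation}

\subsection{Three criteria}

\begin{proposition}\label{PropCriteria}
Let $\phi^t$ satisfy (SH).
\begin{enumerate}[(1)]
\item If $\sup_n\Theta_n=\infty$ and $\inf_n\Theta_n=0$ almost everywhere, then $\phi^t$ has extreme historic behaviour.
\item If \eqref{EqN} holds and $\Theta_n\to1$ almost everywhere, then $\phi^t$ has the unique physical measure $\mu_\infty$.
\item If \eqref{EqN} fails, then $\phi^t$ has historic behaviour.
\end{enumerate}
\end{proposition}

\begin{proof}
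(1) By \eqref{EqAB} and continuity, $A(s)/B(s)$ takes every positive value for arbitrarily large $s$. Now apply \eqref{EqEmp}.

(2) For $n\le s\le n+1$, the ratio $A(s)/B(s)$ lies between $A(n)/B(n+1)$ and $A(n+1)/B(n)$. Both tend to $c_\p/c_\q=\sqrt{d_\q/d_\p}$, and \eqref{EqEmp} gives $\mu_\x^t\to\mu_\infty$.

(3) Suppose that $\phi^t$ does not have historic behaviour. The existence and the value of $\lim_t\mu_\x^t$ are invariant under $x\mapsto x+\alpha$. By ergodicity and \eqref{EqEmp}, there is a constant $\theta\in[0,\infty]$ such that $A(s)/B(s)\to\theta$ for almost every $x$. Thus $\Theta_n\to\theta c_\q/c_\p$ almost everywhere.

The reflection $x\mapsto\beta-(n-1)\alpha-x$ exchanges $S_n(x)$ and $S_n(x-\beta)$, so $\Theta_n$ and $1/\Theta_n$ have the same distribution. Their limit is therefore $1$, and $0<\theta<\infty$.

Whenever $A(n+1)\ne A(n)$, the line $\gamma$ is in $U_\p$ for $n<s<n+2\eta$. Then $A(n+2\eta)=A(n+1)$ and $B(n+2\eta)=B(n)$, so $A(n+1)/A(n)$ is the quotient of the values of $A/B$ at $n+2\eta$ and at $n$. It follows that $A(n+1)\sim A(n)$, which gives \eqref{EqN} by \eqref{EqAB}.
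\end{proof}

\section{Extreme historic behaviour}\label{SecExtreme}

Theorem~\ref{ThExtreme} will follow from a statement about pairs of independent points.

\begin{proposition}\label{PropPairs}
Let $\alpha$ be irrational. For almost every $(x,y)\in\T^2$,
\[
\sup_n\frac{S_n(x)}{S_n(y)}=\infty\qquad\text{and}\qquad\inf_n\frac{S_n(x)}{S_n(y)}=0 .
\]
\end{proposition}

\subsection{There is no common growth rate}

The next lemma is the case of Aaronson's theorem that we need. As in \cite[\S2.3]{AarBook}, the proof uses returns to a set on which the upper bound is uniform.

\begin{lemma}\label{LemAar}
Let $b_n>0$. If $\sup_nS_n(x)/b_n<\infty$ almost everywhere, then $\inf_nS_n(x)/b_n=0$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $C$ such that $G=\{z:S_m(z)\le Cb_m\text{ for all }m\ge1\}$ has positive measure. By \eqref{EqSuper}, $b_n/n\to\infty$. So there are infinitely many $n$ such that
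\begin{equation}\label{EqRecord}
b_m\le m\,b_n/n\qquad\text{for all }1\le m\le n,
\end{equation}
and we let $n\to\infty$ through these values. Let $Z_L$ be the set of $z$ such that none of $z+\alpha,\dots,z+L\alpha$ lies in $G$. By ergodicity, $\la(Z_L)\to0$ as $L\to\infty$.

Fix $L$ and a typical $x$. Cut the sequence $x,x+\alpha,\dots,x+(n-1)\alpha$ into pieces, starting a new piece at each visit to $G$. The points before the first visit contribute $O(1)$ to $S_n(x)$. Every other piece starts in $G$, and so contributes at most $Cb_m$, where $m$ is its length.

The pieces with $m\le2L$ contribute $O(n)=o(b_n)$ in total. In a piece with $m>2L$, the first $m-L>m/2$ points belong to $Z_L$. By Birkhoff's theorem, these long pieces have total length at most $(2\la(Z_L)+o(1))n$. By \eqref{EqRecord}, they contribute at most $C(2\la(Z_L)+o(1))b_n$. Hence $\inf_nS_n(x)/b_n\le2C\la(Z_L)$, and we let $L\to\infty$.
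\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPairs}]
Let $E$ be the set of $(x,y)$ with $\sup_nS_n(x)/S_n(y)=\infty$. Since
\[
S_n(z+\alpha)\ge S_n(z)-\psi(z)=(1-o(1))S_n(z),
\]
the translations by $(\alpha,0)$ and by $(0,-\alpha)$ map $E$ into itself. They therefore preserve $E$ up to null sets. They generate a dense subgroup of $\T^2$, so $E$ has measure $0$ or $1$.

Suppose that $E$ is null. Then for almost every $(x,y)$, neither $(x,y)$ nor $(y,x)$ is in $E$, so $S_n(x)/S_n(y)$ stays away from $0$ and $\infty$. Fixing a typical $y$ and taking $b_n=S_n(y)$ contradicts Lemma~\ref{LemAar}. Hence $E$ has full measure. Exchanging $x$ and $y$ gives the statement about the infimum.
\end{proof}

\subsection{Proof of Theorem~\ref{ThExtreme}}

Let $W$ be the set of $(\alpha,\beta)\in(\R\setminus\Q)\times\T$ that satisfy the hypothesis of Proposition~\ref{PropCriteria}(1). The map $(x,\beta)\mapsto(x,x-\beta)$ preserves measure. By Proposition~\ref{PropPairs} and Fubini's theorem, the fibre of $W$ over each irrational $\alpha$ has full measure.

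For an integer $K\ge1$, let $W_K$ be the set of $(\alpha,\beta)\in(\R\setminus\Q)\times\T$ such that
\[
\la\big\{x:\ \Theta_m(x)>K\text{ and }\Theta_n(x)<1/K\text{ for some }m,n\big\}>1-1/K .
\]
For given $x$, $m$ and $n$, the two strict inequalities persist under small changes of $(\alpha,\beta)$. By Fatou's lemma, $W_K$ is open in the $G_\delta$ set $(\R\setminus\Q)\times\T$. So $W=\bigcap_KW_K$ is $G_\delta$.\qed

\section{Circle rotations}\label{SecRot}

\subsection{Classical facts}

Put $\rho_k=q_k\alpha-p_k$. We use the following elementary properties of continued fractions \cite{Khinchin}:
\begin{equation}\label{EqCF}
\begin{gathered}
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad \frac1{2q_{k+1}}<|\rho_k|<\frac1{q_{k+1}},\\
\|j\alpha\|\ge|\rho_k|\quad\text{for }0<j<q_{k+1}.
\end{gathered}
\end{equation}
They imply that $q_{k+2}\ge2q_k$, and that
\begin{equation}\label{EqSep}
\text{any $q_k$ consecutive points of an orbit are at least $1/(2q_k)$ apart.}
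\end{equation}
We also use the Denjoy--Koksma inequality \cite[Chapter VI]{Herman}: for $f$ of bounded variation on $\T$ and every $x$,
\begin{equation}\label{EqDK}
\bigg|\sum_{j=0}^{q_k-1}f(x+j\alpha)-q_k\int f\,d\la\bigg|\le\operatorname{Var}f .
\end{equation}
It will be applied to $\psi_M=\min(\psi,M)$ with $M\ge2$. This function has integral $2+2\log(M/2)$ and variation at most $2M$.

\subsection{The series in terms of the continued fraction}

\begin{lemma}\label{LemArith}
The series $\sum1/H_n$ diverges if $\sum1/\log q_k=\infty$. It converges if $\sum1/\log(1+a_k)<\infty$, or if $\sum(\log q_k)^{-1/2}<\infty$.
\end{lemma}

\begin{proof}
We consider only large $k$, and $\ll$ denotes inequality up to an absolute constant.

For $n<q_k$, applying \eqref{EqSep} to $0,\alpha,\dots,n\alpha$ gives $H_n\le2\sum_{i\le q_k}2q_k/i\ll q_k\log q_k$. The range $q_{k-2}\le n<q_k$ contains at least $q_k/2$ integers, so it contributes $\gg1/\log q_k$ to the series. Each $n$ lies in at most two such ranges, and the first claim follows.

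Now let $q_k\le n<q_{k+1}$ and $m=\lfloor n/q_k\rfloor$, so that $1\le m\le a_{k+1}$. Since $\|iq_k\alpha\|\le i/q_{k+1}$, the multiples of $q_k$ alone give $H_n\ge q_{k+1}\log(1+m)$. Hence
\[
\sum_{q_k\le n<q_{k+1}}\frac1{H_n}\le\frac1{a_{k+1}}\sum_{m=1}^{a_{k+1}}\frac1{\log(1+m)}\ll\frac1{\log(1+a_{k+1})},
\]
which proves the second claim. Finally, \eqref{EqDK} for $\psi_{q_k}$ gives $H_n\ge2mq_k\log(q_k/2)$, so the same sum is also $\ll\log(1+a_{k+1})/\log q_k$. The geometric mean of the two bounds is $(\log q_k)^{-1/2}$.
\end{proof}

\section{Historic behaviour: the divergent case}\label{SecDiv}

Theorem~\ref{ThSeries}(i) follows from Proposition~\ref{PropCriteria}(3), Lemma~\ref{LemArith} and the next statement.

\begin{proposition}\label{PropDiv}
If $\sum1/H_n=\infty$, then \eqref{EqN} fails.
\end{proposition}

The proof is a second moment argument of the kind used by Fuchs and Kim \cite{FK}. It relies on the Kochen--Stone form of the Borel--Cantelli lemma \cite{KoSt}: if $\sigma_J=\sum_{j\le J}\la(G_j)\to\infty$, then
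\[
\la\big(\limsup_jG_j\big)\ge\limsup_{J\to\infty}\frac{\sigma_J^2}{\sum_{i,j\le J}\la(G_i\cap G_j)} .
\]

\begin{proof}
For $j\ge1$ put $\eps_j=1/(2H_{2^j})$, so that
\begin{equation}\label{EqRadius}
2\eps_j\le\|m\alpha\|\qquad\text{for }1\le m\le2^j .
\end{equation}
Let $G_j$ be the union of the open arcs of radius $\eps_j$ centred at the points $-n\alpha$ with $2^{j-1}\le n<2^j$. If $x$ lies in the arc around $-n\alpha$, then \eqref{EqRadius} gives $\|x+(n-m)\alpha\|\ge\|m\alpha\|/2$ for $1\le m\le n$. Therefore
\[
S_n(x)\le2H_n\le1/\eps_j<\psi(x+n\alpha),
\]
that is, $S_{n+1}(x)>2S_n(x)$. It remains to prove that $\limsup_jG_j$ has positive measure.

The arcs of $G_j$ are disjoint by \eqref{EqRadius}, so $\la(G_j)=2^j\eps_j$. By Cauchy's condensation test, $\sigma_J\to\infty$. Let $i<j$, and choose $k$ with $q_k\le2^j<q_{k+1}$.

If $q_k\le2^i$, then $\eps_i+\eps_j\le2\eps_i\le|\rho_k|$ by \eqref{EqRadius}. All the centres are at least $|\rho_k|$ apart by \eqref{EqCF}, so $G_i\cap G_j=\emptyset$.

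If $2^i<q_k$, split the centres of $G_j$ into $\lceil2^{j-1}/q_k\rceil\le2^j/q_k$ groups of at most $q_k$ consecutive orbit points. By \eqref{EqSep}, each group has at most $8q_k\eps_i+1$ points within $2\eps_i$ of a given centre of $G_i$. Hence
\[
\la(G_i\cap G_j)\le2^{i-1}\cdot\frac{2^j}{q_k}\,(8q_k\eps_i+1)\cdot2\eps_j=\la(G_j)\Big(8\la(G_i)+\frac{2^i}{q_k}\Big).
\]
For fixed $j$, the terms $2^i/q_k$ with $2^i<q_k$ add up to less than $2$. Thus $\sum_{i,j\le J}\la(G_i\cap G_j)\le8\sigma_J^2+5\sigma_J$, and $\la(\limsup_jG_j)\ge1/8$.
\end{proof}

\section{Physical measures: the convergent case}\label{SecConv}

Define
\[
\Gamma_\alpha=\big\{\beta\in\T:\ S_n(x+\beta)\sim S_n(x)\text{ for almost every }x\big\}.
\]
Since $\la$ is translation invariant, $\Gamma_\alpha$ is a group, and $\Theta_n\to1$ almost everywhere when $\beta\in\Gamma_\alpha$. In view of Proposition~\ref{PropCriteria}(2) and Lemma~\ref{LemArith}, Theorem~\ref{ThSeries}(ii) follows from the two propositions of this section.

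\subsection{Stopping points on the same orbit}

\begin{proposition}\label{PropConv}
If $\sum1/H_n<\infty$, then \eqref{EqN} holds and $\alpha\in\Gamma_\alpha$.
\end{proposition}

\begin{proof}
Fix an integer $K\ge1$, and choose $L$ with $\sum_{i=1}^L1/(1+i)\ge K$. Suppose that $n\ge L$ and
\begin{equation}\label{EqBad}
S_n(x)<K\psi(x+n\alpha).
\end{equation}
Put $h=\|x+n\alpha\|$ and $m=\lfloor n/L\rfloor$. Since $\|x+(n-j)\alpha\|\le h+\|j\alpha\|$, we have
\[
\sum_{j=1}^n\frac{h}{h+\|j\alpha\|}\le hS_n(x)<K .
\]
If $\|j\alpha\|\le h$ for some $1\le j\le m$, the terms of index $j,2j,\dots,Lj$ would already add up to at least $K$. So $\|j\alpha\|>h$ for all these $j$, and the first $m$ terms give $hH_m/2<K$.

The set of $x$ satisfying \eqref{EqBad} therefore has measure at most $4K/H_{\lfloor n/L\rfloor}$, which is summable in $n$. By the Borel--Cantelli lemma, almost every $x$ satisfies \eqref{EqBad} for only finitely many $n$. As $K$ is arbitrary, \eqref{EqN} holds. Then $S_n(x+\alpha)=S_{n+1}(x)-\psi(x)\sim S_n(x)$ almost everywhere.
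\end{proof}

\subsection{Stopping points on different orbits}\label{SecDifferent}

\begin{proposition}\label{PropGroup}
If \eqref{EqN} holds, then $\beta=\sum_{i\in I}\rho_i$ belongs to $\Gamma_\alpha$ for every set $I$ of non-negative integers. In particular, $\Gamma_\alpha$ is uncountable.
\end{proposition}

\begin{proof}
For almost every $x$, the relation $S_{n+1}\sim S_n$ holds both at $x$ and at $y=x+\beta$. Fix such an $x$. Since $S_n$ increases to infinity, the largest term of $S_n(x)$ is $o(S_n(x))$, and likewise for $y$.

Fix an integer $L\ge1$. For large $n$, choose $k$ with $Lq_k\le n<Lq_{k+1}$. Splitting the series for $\beta$ at the index $k$ and using \eqref{EqCF}, we get $\beta=\ell\alpha+\delta$ in $\T$, where $\ell$ is an integer and
\[
0\le\ell\le\sum_{i<k}q_i\le2q_k,\qquad|\delta|\le\sum_{i\ge k}\frac1{q_{i+1}}\le\frac4{q_{k+1}} .
\]
Let $M$ be the largest term occurring in $S_{n+\ell}(x)$ or in $S_n(y)$. In these two sums we may replace $\psi$ by $\psi_M$.

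\emph{The shift by $\ell\alpha$.} By \eqref{EqDK}, any two Birkhoff sums of $\psi_M$ of length $q_k$ differ by at most $4M$. As $S_n(x)$ contains $L$ disjoint sums of this kind, every such sum is at most $S_n(x)/L+4M$. So $S_\ell(x)$ and $S_\ell(x+n\alpha)$ are at most $2S_n(x)/L+8M$. From
\[
S_{n+\ell}(x)=S_n(x)+S_\ell(x+n\alpha)=S_\ell(x)+S_n(x+\ell\alpha)
\]
we conclude that
\begin{equation}\label{EqHead}
\max\big\{S_{n+\ell}(x)-S_n(x),\ |S_n(x+\ell\alpha)-S_n(x)|\big\}\le\frac2LS_n(x)+8M .
\end{equation}

\emph{The shift by $\delta$.} Consider the arcs of length $|\delta|$ joining $x+(\ell+j)\alpha$ to $y+j\alpha$, for $0\le j<n$. By \eqref{EqSep}, any $q_{k+1}$ consecutive ones cover each point of $\T$ at most $9$ times. So all $n$ of them cover each point at most $9L$ times, and
\begin{equation}\label{EqTail}
|S_n(y)-S_n(x+\ell\alpha)|\le9L\int|\psi_M'|\,d\la\le18LM .
\end{equation}

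\emph{Conclusion.} As $n\to\infty$ we have $M=o\big(S_{n+\ell}(x)+S_n(y)\big)$. By \eqref{EqHead}, $S_{n+\ell}(x)\le3S_n(x)+8M$, and hence $M=o\big(S_n(x)+S_n(y)\big)$. Adding \eqref{EqHead} and \eqref{EqTail} now gives
\[
\limsup_{n\to\infty}\frac{|S_n(y)-S_n(x)|}{S_n(x)+S_n(y)}\le\frac2L .
\]
Since $L$ is arbitrary, $\beta\in\Gamma_\alpha$.

Finally, the numbers $\rho_i$ are non-zero and tend to $0$. Choose a subsequence along which $|\rho_i|$ decreases by a factor of at least $3$ at each step. Its subseries have pairwise distinct real sums, so they give uncountably many elements of $\Gamma_\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aar} J. Aaronson, \emph{On the ergodic theory of non-integrable functions and infinite measure spaces}, Israel J. Math. \textbf{27} (1977), 163--173.

\bibitem{AarBook} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

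\bibitem{ATZ} J. Aaronson, M. Thaler and R. Zweim\"uller, \emph{Occupation times of sets of infinite measure for ergodic transformations}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 959--976.

\bibitem{AG} M. Andersson and P.-A. Guih\'eneuf, \emph{Historic behaviour vs. physical measures for irrational flows with multiple stopping points}, arXiv:2010.08945.

\bibitem{AS} M. Auer and T. I. Schindler, \emph{Trimmed ergodic sums for non-integrable functions with power singularities over irrational rotations}, arXiv:2503.22242.

\bibitem{CR} Y. S. Chow and H. Robbins, \emph{On sums of independent random variables with infinite moments and ``fair'' games}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 330--335.

\bibitem{CMT} D. Coates, I. Melbourne and A. Talebi, \emph{Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points}, arXiv:2407.07286.

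\bibitem{FK} M. Fuchs and D. H. Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith. \textbf{173} (2016), 41--57.

\bibitem{Herman} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem{KS} A. Kanigowski and T. I. Schindler, \emph{The influence of the maximal summand on ergodic sums of non-integrable observables over rotations}, arXiv:2508.18216.

\bibitem{Kesten} H. Kesten, \emph{The limit points of a normalized random walk}, Ann. Math. Statist. \textbf{41} (1970), 1173--1205.

\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{KoSt} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem{Ruelle} D. Ruelle, \emph{Historical behaviour in smooth dynamical systems}, in Global analysis of dynamical systems, Inst. Phys., Bristol, 2001, 63--66.

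\bibitem{Takens} F. Takens, \emph{Heteroclinic attractors: time averages and moduli of topological conjugacy}, Bol. Soc. Brasil. Mat. \textbf{25} (1994), 107--120.

\end{thebibliography}

\end{document}
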